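\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\msum}{\hbox{$\sum$}}
\newcommand{\mprod}{\hbox{$\prod$}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\dd}{\partial}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\Bt}{\widetilde{\mathcal B}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\eBS}{e^{\rm BS}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\begin{document}
\title[Brian\c con-Skoda exponents]{Brian\c con-Skoda exponents without Hodge theory}
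\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jung, Kim, Saito and Yoon showed that the $k$\,th power of a holomorphic function $f$ of $n$ variables lies in the Jacobian ideal whenever $k>n-2\widetilde{\alpha}_f$, where $\widetilde{\alpha}_f$ is the minimal exponent. Their proof rests on mixed Hodge modules. We deduce the theorem, for arbitrary analytic singularities, from Bernstein's functional equation and Kashiwara's description of the characteristic variety of ${\mathcal D}[s]f^s$, by computing one Ext module with a Koszul complex. The same argument gives their theorem on the microlocal $V$-filtration, as well as a slightly sharper bound.
\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Consider a nonconstant holomorphic function $f$ on a connected complex manifold $X$ of dimension $n$, and suppose that the hypersurface $Z:=\{f=0\}$ is singular. It need not be reduced, and its singularities need not be isolated. After shrinking $X$, all critical points of $f$ lie on $Z$, and $f$ has a Bernstein-Sato polynomial $b_f(s)$. Put
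$$\beta(s):=b_f(-s)/(1-s).
\leqno(1)$$
The roots of $\beta$ are positive rational numbers \cite{Ka1}, and the smallest one is the {\it minimal exponent} $\alt_f$. The {\it Brian\c con-Skoda exponent} $\eBS(f)$ is the least $k\in\N$ for which $f^k$ belongs to the Jacobian ideal $(\dd f)\subset\OO_X$. Jung, Kim, Saito and Yoon improved the classical bound $\eBS(f)\les n$ of \cite{BrSk} as follows.
\msn
{\bf Theorem~1} (\cite[Thm.\,1]{JKSY}). {\it If $k\in\N$ and $k>n-2\alt_f$, then $f^k\in(\dd f)$. In other words,}
$$\eBS(f)\les[\,n-2\alt_f\,]+1.
\leqno(2)$$
\sk
They derived it from a statement about the microlocal $V$-filtration $\Vt$ of $\OO_X$, which is recalled in 1.1 below.
\msn
{\bf Theorem~2} (\cite[Thm.\,2]{JKSY}). {\it For every rational $\al>n-\alt_f$, the ideal $\Vt^{\al}\OO_X$ is contained in $(\dd f)$.}
\ms
The proof in \cite{JKSY} uses three results from the theory of mixed Hodge modules: their stability under vanishing cycles, the Cohen-Macaulay property of their Hodge filtrations, and the filtered self-duality of the vanishing cycles. Two other arguments are recorded in \cite[2.2]{JKSY}. For isolated singularities one can use the mixed Hodge structure on the vanishing cohomology \cite{Va}, \cite{ScSt}. For algebraic $f$, Musta\c t\u a reduces Theorem~1 to the isolated case by an approximation theorem from \cite{MuPo1}, which again depends on Hodge modules.
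\sk
Here we prove both theorems in full generality with no Hodge theory. Besides the basic properties of $b_f(s)$ and standard commutative algebra, Theorem~1 needs a single input: the module $\D_X[s]f^s$ is coherent over $\D_X$, and its characteristic variety is the relative conormal space of $f$ \cite{Ka1}. Neither vanishing cycles nor the $V$-filtration occur in its proof. For Theorem~2 we add only the defining properties of the $V$-filtration.
\sk
The idea is to treat the generator $\de$ of the graph module as the exponential $e^{-f/uv}$ with {\it two} parameters. Reduction modulo $v$ detects the polynomial $\beta$, and reduction modulo $u$ detects the Jacobian ideal. We take a module $L\ni\de$ and form its dual $\Ext^n(L,R)$ over a suitable ring $R$ of differential operators. A Koszul complex maps this dual to $R\de$, and the map replaces each root $\al$ of $\beta$ by $n-\al$. A dimension count shows that the image is saturated with respect to $u$, and this allows us to pass from one reduction to the other.
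\sk
The use of duality to turn the lower bound $\alt_f$ into an upper bound is taken from \cite{JKSY}, see also \cite{MuPo2}. Narv\'aez Macarro \cite{Na} reflected the roots of $b_f(s)$ by dualizing $\D_X[s]f^s$ for certain free divisors. The idea that a morphism of Koszul complexes can replace a vanishing theorem was suggested by the proof of the Brian\c con-Skoda theorem in \cite{MMRS}, compare \cite{LiTe}. The coprimality argument in 2.2 is the usual proof of uniqueness of the $V$-filtration \cite{Ka2}.
\sk
Since rational singularities are characterized by $\alt_f>1$ (see \cite[Thm.\,0.4]{Sa1}), Theorem~1 has the following consequence.
\msn
{\bf Corollary~1} (\cite[Cor.\,1]{JKSY}). {\it The bound $\eBS(f)\les n-2$ holds when the singularities of $Z$ are rational.}
\ms
Section~1 introduces $L$ and contains the dimension count. Section~2 studies the dual of $L$, deduces the two theorems, and ends with a sharper form of (2).
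\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
\bsn
This section sets up the microlocal graph module and its two-parameter form.}
\msn
{\bf 1.1.~The microlocal graph module.} Both theorems are local, and are trivial outside $Z$. So we fix a point of $Z$ with local coordinates $x_1,\dots,x_n$, and write $\OO$, $\D$ for the stalks of $\OO_X$, $\D_X$ at this point. Put $\dd_i:=\dd/\dd x_i$ and $f_i:=\dd f/\dd x_i$.
\sk
Let $\Bt:=\OO[z^{\pm1}]\de$ be the free $\OO[z^{\pm1}]$-module on a symbol $\de$. We let $\dd_i$ and $\theta:=z\,\dd/\dd z$ act on it as if $\de$ were $e^{-f/z}$, that is,
$$\dd_i(g\de)=\Bigl(\frac{\dd g}{\dd x_i}-\frac{f_i\,g}{z}\Bigr)\de,\qquad
\theta(g\de)=\Bigl(z\frac{\dd g}{\dd z}+\frac{f\,g}{z}\Bigr)\de
\leqno(1.1.1)$$
for $g\in\OO[z^{\pm1}]$. Then $\theta$ commutes with $\D$, and
$$\theta z=z(\theta+1),\qquad f_i\de=-z\dd_i\de,\qquad f^k\de=(z\theta)^k\de.
\leqno(1.1.2)$$
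This is the module of \cite{Sa2} and \cite[1.1]{JKSY}, with $\de=\de(t-f)$, $z=\dd_t^{-1}$ and $\theta=\dd_tt$. As in \cite{Mal}, the submodule
$$N:=\D[\theta]\de$$
is identified with $\D[s]f^s$ by $\de=f^s$ and $\theta=-s$. The next lemma is one half of \cite[Prop.\,0.3]{Sa2}.
\msn
{\bf Lemma~1.1.} {\it We have $\beta(\theta)N\subset zN$.}
\msn
{\it Proof.} Take a functional equation $b_f(s)f^s=A(s)f^{s+1}$, and write
$$A(s)=(s+1)A_0(s)+\msum_{i=1}^n\,A_i\dd_i+h$$
with $A_0(s)\in\D[s]$, $A_i\in\D$, $h\in\OO$. Setting $s=-1$ gives $h=0$. After division by $s+1$ the equation reads
$$\beta(\theta)\de=A_0(-\theta)f\de+\msum_{i=1}^n\,A_if_i\de.$$
By (1.1.2), $zN$ is a $\D[\theta]$-module containing $f\de$ and the $f_i\de$. Hence $\beta(\theta)\de\in zN$, and the lemma follows because $\theta$ is central in $\D[\theta]$.\qed
\ms
Let $U\subset\Bt$ be a submodule over the ring $\D\langle z,\theta\rangle$. We say that $U$ has {\it order} $\ges\al$ if it is finitely generated over this ring and
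$$c(\theta)U\subset zU
\leqno(1.1.3)$$
for some nonzero polynomial $c$ whose roots all lie in $[\al,\infty)$. We need two examples.
\msn
{\bf Example~1.1a.} For $k\in\N$, the module $U_k:=\sum_{j\ges k}z^jN$ is generated by $z^k\de$, and it contains $f^k\de$ by (1.1.2). Lemma~1.1 gives $\beta(\theta-k)U_k\subset zU_k$. So $U_k$ has order $\ges\alt_f+k$.
\msn
{\bf Example~1.1b.} The microlocal $V$-filtration is a decreasing filtration of $\Bt$, discretely indexed by $\Q$. Each $V^{\al}\Bt$ is a finitely generated $\D\langle z,\theta\rangle$-module, $zV^{\al}\Bt=V^{\al+1}\Bt$, and $\theta-\al$ is nilpotent on $\Gr_V^{\al}\Bt$, see \cite[2.1--2]{Sa2} or the review in \cite[\S2]{CDMO}. So $V^{\al}\Bt$ has order $\ges\al$. The stalk of the ideal in Theorem~2 is by definition
$$\Vt^{\al}\OO=\bigl\{g\in\OO\,\big|\,(g+zh)\de\in V^{\al}\Bt\ \hbox{ for some }h\in\OO[z]\bigr\}.
\leqno(1.1.4)$$
\msn
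{\bf 1.2.~Two parameters.} Adjoin a variable $u$ commuting with $\D$, $z$ and $\theta$, and put
$$v:=z/u,\qquad\xi_i:=u\dd_i.$$
Let $R\subset\D[u,v]$ be the subring generated by $\OO[u,v]$ and $\xi_1,\dots,\xi_n$. It is free over $\OO[u,v]$ on the monomials in the $\xi_i$, and filtering by the degree in $\xi$ shows that it is noetherian. The elements $u,v$ are central, and subscripts $u,v$ will denote localization. The quotient
$$S:=R/uR=\OO[v,\xi]$$
is a commutative polynomial ring. Set
$$M:=\OO[u,v^{\pm1}]\de\ \subset\ M_u=\Bt[u^{\pm1}].$$
By (1.1.1), $M$ is stable under $R$ and $u\theta$, and
$$\xi_i\ \hbox{ acts on }\ M/uM=\OO[v^{\pm1}]\ \hbox{ as multiplication by }\ {-}f_i/v.
\leqno(1.2.1)$$
\sk
We use the following classical theorem.
\msn
{\bf Theorem~1.2} (Kashiwara \cite[Thm.\,5.3]{Ka1}). {\it The $\D_X$-module $\D_X[s]f^s$ is coherent. Its characteristic variety is the closure $W\subset T^*X$ of the set $\{(x,\lambda\,df(x))\mid df(x)\ne0,\ \lambda\in\C\}$.}
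\ms
The variety $W$ has pure dimension $n+1$, and $df$ does not vanish identically on any of its components. Therefore
$$\dim\bigl(W\cap\{df=0\}\bigr)\les n.
\leqno(1.2.2)$$
By coherence there is $r\ges0$ with $N=\sum_{j=0}^r\D\theta^j\de$. Define
$$L:=\msum_{j=0}^r\,R\,(u\theta)^j\de\ \subset\ M,\qquad E:=\Ext_R^n(L,R).
\leqno(1.2.3)$$
Then $\de\in L$ and $L_u=\C[u^{\pm1},v]\,N$. Together with Lemma~1.1, this gives
$$L_v=M,\qquad\theta L_u\subset L_u,\qquad\beta(\theta)L_u\subset vL_u.
\leqno(1.2.4)$$
\msn
{\bf Lemma~1.2.} {\it Multiplication by $v$ is injective on $E/uE$.}
\msn
{\it Proof.} Let $F$ be the order filtration of $\D$, and give $N$ the good filtration $F_pN:=\sum_{j=0}^r(F_{p-j}\D)\theta^j\de$. The Rees module $\bigoplus_pu^pF_pN$ generates $L$ over $\C[v]$. So the $\OO[\xi]$-module $\overline L:=L/(uL+vL)$ is a quotient of $\Gr^FN$. It is also killed by each $f_i$, since (1.1.2) gives
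$$f_i\,(u\theta)^j\de=-v\,\xi_i\,(u\theta+u)^j\de\in vL\qquad(0\les j\les r).$$
Thus the annihilator of $\overline L$ contains the $\xi$-homogeneous ideal ${\rm Ann}(\Gr^FN)+(f_1,\dots,f_n)$ of $\OO[\xi]$. This ideal has height $\ges n$ by (1.2.2).
\sk
The image of ${\rm Ann}_S(L/uL)$ in $S/vS=\OO[\xi]$ has the same radical as the annihilator of $\overline L$. As $\OO[\xi]$ is regular, the grade of ${\rm Ann}_S(L/uL)$ on $S/vS$ is at least $n$. By Rees' theorem, Ext vanishes in degrees below the grade (see \cite[1.2.10, 2.1.4]{BrHe} for these two facts). Hence
$$\Ext_R^{n-1}(L,S/vS)=\Ext_S^{n-1}(L/uL,S/vS)=0,$$
where the first equality holds because $u$ is a nonzerodivisor on $R$ and on $L$.
\sk
The exact sequence $0\to S\xrightarrow{v}S\to S/vS\to0$ now shows that $v$ is injective on $\Ext_R^n(L,S)$. The exact sequence $0\to R\xrightarrow{u}R\to S\to0$ embeds $E/uE$ in this module.\qed
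\bs\bs
\vbox{\centerline{\bf 2. Proof of the main theorems}
\bsn
We first map $E$ to $R\de$, and then read off both theorems from the image.}
\msn
{\bf 2.1.~The dual module.} The properties of this image are collected in the following.
\msn
{\bf Proposition~2.1.} {\it There is an $R$-submodule $L'\subset R\de$ such that}
\sk
(a) $L'_v=M$,
\sk
(b) $L'_u\cap M=L'$,
\sk
(c) $\theta L'_u\subset L'_u$ {\it and} $\beta(n-\theta)L'_u\subset vL'_u$.
\msn
{\it Proof.} The operators
$$P_i:=v\xi_i+f_i=z\dd_i+f_i\in R\qquad(1\les i\les n)$$
commute with each other and kill $\de$. Let $K$ be their Koszul complex of free left $R$-modules. It has basis elements $e_I$ in degree $|I|$ for $I\subset\{1,\dots,n\}$, and $de_I=\sum_{i\in I}\pm P_i\,e_{I\setminus\{i\}}$. The monomials in the $P_i$ form a basis of $R_v$ as a left $\OO[u,v^{\pm1}]$-module. So $R_v$ is a free right module over the polynomial ring $\C[P_1,\dots,P_n]$, and $K_v$ is a resolution of $R_v/\sum_iR_vP_i=M$.
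\sk
Choose a resolution $Q\to L$ by free $R$-modules of finite rank, and lift the map $R\to L$, $1\mapsto\de$, to a chain map $\phi:K\to Q$. It induces a map of right $R$-modules
$$\phi^{\vee}:E\to H^n\Hom_R(K,R)=R\big/\msum_i\,P_iR.
\leqno(2.1.1)$$
Let $a\mapsto a^*$ be the anti-involution of $R$ given by the formal adjoint together with $u\mapsto-u$. It fixes $\OO$, $v$ and the $\xi_i$, hence also the $P_i$. Composing (2.1.1) with $a\mapsto a^*\de$, we get a map
$$\rho:E\to R\de\quad\hbox{with}\quad\rho(\eta a)=a^*\rho(\eta)\quad(\eta\in E,\ a\in R).$$
We take $L':=\rho(E)$.
\ms
(a) Both $K_v$ and $Q_v$ are free resolutions of $L_v=M$, so $\phi_v$ is a homotopy equivalence. Moreover $a\mapsto a^*\de$ identifies $R_v/\sum_iP_iR_v$ with $M$. Hence $\rho_v:E_v\to M$ is bijective.
\ms
(b) It is enough to show that $m\in M$ and $um\in L'$ imply $m\in L'$. Write $um=\rho(\eta)$. Since $\rho_v$ is bijective, $\eta$ vanishes in $(E/uE)_v$. By Lemma~1.2 we have $\eta=u\eta'$ for some $\eta'\in E$, and then $m=-\rho(\eta')\in L'$.
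\ms
(c) For $a\in R_{uv}$ put $\dot a:=v\,\dd a/\dd v$. By a {\it connection} on a left module over $R_u$ or $R_{uv}$ we mean a $\C$-linear endomorphism $\Theta$ with $\Theta(am)=\dot am+a\Theta m$. For instance, $\theta$ is a connection on $L_u$ and on $M_u$. On a free module a connection can be prescribed arbitrarily on a basis. So $\theta$ lifts, degree by degree, to a connection $\Theta$ on $Q_u$ commuting with $d$. The formula
$$(\nabla\psi)(q):=v\frac{\dd}{\dd v}\bigl(\psi(q)\bigr)-\psi(\Theta q)
\leqno(2.1.2)$$
defines a $\C$-linear endomorphism $\nabla$ of the complex $C:=\Hom_{R_u}(Q_u,R_u)$, and hence of $H^nC=E_u$.
\sk
First we reduce modulo $v$. The complex $Q_u/vQ_u$ is a free resolution of $L_u/vL_u$ over $R_u/vR_u$, and $\Theta$ induces a {\it linear} endomorphism of it because $\dot a\in vR_u$ for $a\in R_u$. By (1.2.4), $\beta(\Theta)$ is null-homotopic on this resolution. On $C/vC$ we have $\nabla\psi=-\psi\circ\Theta$, so $\beta(-\nabla)$ kills $H^n(C/vC)$. As $E_u/vE_u$ embeds in $H^n(C/vC)$, we obtain
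$$\beta(-\nabla)E_u\subset vE_u.
\leqno(2.1.3)$$
\sk
Next we invert $v$. Define a connection on $K_{uv}$ by
$$\Theta'e_I:=(f/z+|I|)\,e_I.$$
It commutes with $d$ because $\dot P_i+P_i\,(f/z)=(f/z+1)P_i$, and it lifts $\theta$ because $\theta\de=(f/z)\de$. So $\Theta\phi-\phi\Theta'$ is an $R_{uv}$-linear chain map between free resolutions of $M_u$ which lifts zero, and it is therefore null-homotopic. Consequently $\phi^{\vee}$ carries $\nabla$ to the operator $\nabla'$ attached to $\Theta'$ by (2.1.2). In degree $n$ this operator is
$$\nabla'a=\dot a-(f/z+n)\,a\qquad(a\in R_{uv}).$$
Since $z^*=-z$, we find
$$(\nabla'a)^*\de=\dot a^*\de+a^*(f/z-n)\de=(\theta-n)(a^*\de).$$
Thus $\rho\nabla=(\theta-n)\rho$ on $E_u$. This shows that $L'_u$ is stable under $\theta$, and applying $\rho$ to (2.1.3) gives the second inclusion in (c).\qed
\msn
{\bf 2.2.~Proof of Theorems~1 and 2.} Theorem~1 is the case $U=U_k$, $g=f^k$, $h=0$ of the next proposition (see Example~1.1a). Theorem~2 is the case $U=V^{\al}\Bt$ (see Example~1.1b).
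\msn
{\bf Proposition~2.2.} {\it Suppose $U\subset\Bt$ has order $\ges\al$ for some $\al>n-\alt_f$. If $(g+zh)\de\in U$ with $g\in\OO$ and $h\in\OO[z]$, then $g\in(\dd f)$.}
\msn
{\it Proof.} We claim that
$$U\subset zL'_u=vL'_u.
\leqno(2.2.1)$$
By Proposition~2.1\,(c), $zL'_u$ is a $\D\langle z,\theta\rangle$-module. Since $U$ is finitely generated, Proposition~2.1\,(a) provides $\ell\ges1$ with $z^{\ell}U\subset zL'_u$. With $c$ as in (1.1.3), put
$$p(s):=\mprod_{j=0}^{\ell-1}\,c(s-j),\qquad q(s):=\mprod_{j=0}^{\ell-1}\,\beta(n-j-s).
\leqno(2.2.2)$$
Because $\theta z=z(\theta+1)$, the operator $c(\theta-j)$ maps $z^jU$ into $z^{j+1}U$, and $\beta(n-j-\theta)$ maps $z^{-j}L'_u$ into $z^{1-j}L'_u$. Hence
$$p(\theta)U\subset z^{\ell}U\subset zL'_u,\qquad q(\theta)U\subset q(\theta)z^{1-\ell}L'_u\subset zL'_u.$$
The roots of $p$ are at least $\al$, and those of $q$ are at most $n-\alt_f$. So $p$ and $q$ are coprime, and (2.2.1) follows.
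\sk
By (2.2.1) and Proposition~2.1\,(b), we now have
$$(g/v+uh)\de=v^{-1}(g+zh)\de\ \in\ L'_u\cap M=L'\subset R\de.$$
Reducing modulo $uM$ and using (1.2.1), we get
$$g/v\in\OO[v,\,f_1/v,\dots,f_n/v]\subset\OO[v^{\pm1}].$$
The coefficient of $v^{-1}$ in any element of this subring lies in $(\dd f)$. This proves Proposition~2.2, and with it Theorems~1 and 2.\qed
\msn
{\bf Remark~2.2a.} The hypothesis on $\al$ served only to make $p$ and $q$ coprime. For $U=U_k$ we may take $c(s)=\beta(s-k)$. A common root of $p$ and $q$ then yields roots $\gamma,\gamma'$ of $\beta$ (possibly equal) such that $\gamma+\gamma'$ is an integer $\les n-k$. So $f^k\in(\dd f)$ unless such a pair exists. For $k=0$ it must exist, since $Z$ is singular. Let $m_f$ be the least {\it integer} that is a sum of two roots of $\beta$. We conclude that
$$2\alt_f\les m_f\les n\qquad\hbox{and}\qquad\eBS(f)\les n-m_f+1.
\leqno(2.2.3)$$
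This contains both (2) and the inequality $\alt_f\les n/2$ of \cite[Thm.\,0.4]{Sa2}. It can be strictly better than (2). For $f=x_1^4+x_2^5$ the roots of $\beta$ are the numbers $i/4+j/5$ with $1\les i\les3$ and $1\les j\les4$. Here $m_f=2$, so (2.2.3) gives the true value $\eBS(f)=1$, whereas (2) gives $\eBS(f)\les2$.
\msn
{\bf Remark~2.2b.} The filtered Cohen-Macaulay property used in \cite[2.1]{JKSY} says that a dual complex has cohomology in only one degree. The argument above never uses the modules $\Ext^i_R(L,R)$ with $i>n$. It needs only a vanishing in degree $n-1$, and this follows from the dimension of the support, as in Lemma~1.2. This is why Hodge theory can be avoided.

\end{document}
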